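# Sharp coverage bounds for the repro-samples candidate set in permuted linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ota and Imaizumi proved that, under a signal separation condition, their candidate set built from $L$ repro samples misses the true permutation with probability at most $C_{\rm loc}/(L+1)$. We remove the separation condition and replace $C_{\rm loc}$ by a smaller constant that does not depend on the coefficients or the noise level. For almost every $n\times p$ design, we show that the exact rate is $L^{-1-1/(n-p)}$. For Gaussian designs with $p\le n/\log n$, we determine the required number of samples up to a factor $e^{O(n)}$: it is $\max\{1,n/\sqrt{1+\mathrm{SNR}}\}^n$.

## 1. Introduction

### 1.1 Setting

Let $X\in\mathbb R^{n\times p}$ have rank $p\ge1$, with $n\ge p+2$. Put $m=n-p$ and $\nu=m-1$. Fix $2\le k\le n$, and let $\mathcal P_{n,k}=\{\Pi_0,\dots,\Pi_N\}$ be the permutation matrices that move at most $k$ indices. We observe
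$$Y=s+\sigma_0U,\qquad s=\Pi_0X\beta_0,\qquad \sigma_0>0,\qquad U\sim \mathcal N(0,I_n).$$
Let $k_\star$ be the number of indices moved by $\Pi_0$. Write $|\cdot|$ for the Euclidean norm and $\mathrm{snr}=|s|^2/(n\sigma_0^2)$. Define
$$d_\Pi(y,u)=\operatorname{dist}\bigl(y,\operatorname{range}(\Pi X)+\mathbb Ru\bigr).$$

A vector $u$ *selects* the minimiser of $d_\Pi(Y,u)$ over $\mathcal P_{n,k}$, with ties broken by any measurable rule. The candidate set $\mathcal C^{(L)}$ of [OI] consists of the permutations selected by $L$ independent $\mathcal N(0,I_n)$ vectors, drawn independently of $Y$. We study
$$M_L=\mathbb P(\Pi_0\notin\mathcal C^{(L)}).$$

Let $V_i=\operatorname{range}(\Pi_iX)$, let $P_i$ be the orthogonal projection onto $V_i$, and put $R_i=I-P_i$ and $d_i=d_{\Pi_i}$. Set
$$\varepsilon_i=\|R_iP_0\|_{\rm op},\qquad \varepsilon=\min_{i\ge1}\varepsilon_i .$$
Thus $\varepsilon>0$ says only that no competitor has the same column space as $\Pi_0X$. If this fails, $\Pi_0$ is never the unique minimiser.

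### 1.2 Previous results

The construction comes from Xie and Wang [XW] and from Wang, Xie and Zhang [WXZ]. For variable selection under a separation condition, [WXZ, Theorem 1] bounds the miscoverage by $(1-\gamma_\delta^{n-1}/(n-1))^L+\delta$, using a penalty tuned to $\delta$.

For permutations, the best result I know is the main theorem of Ota and Imaizumi [OI, Theorem 4.1]. It assumes that a separation constant $\underline w=(nC_{\min})^{1/2}\le\min_{i\ge1}|R_is|$ is positive, and gives
$$M_L\le\min\Bigl\{1,\frac{C_{\rm loc}}{L+1},\sum_hN_hu_h\Bigr\},\qquad
C_{\rm loc}=2e^{1/(2\kappa_0^2)}N\Bigl\{\kappa_0\sqrt n\,(1+\sqrt{\mathrm{snr}})\frac{|s|}{\underline w}\Bigr\}^{\nu}. \tag{1}$$
Here $\kappa_0=5N(24\sqrt{p+1}+3)$. The third term is a one-sample union bound that does not depend on $L$. For $p\ge2$ and every $L$, the supremum of (1) over $\beta_0$ is $1$, because $\underline w$ vanishes at some nonzero $\beta_0$.

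For Gaussian designs with $p=o(n)$, Lufkin, Wu and Xu [LWX] showed that the thresholds of $|\beta_0|^2/\sigma_0^2$ for exact and almost exact recovery of an unrestricted permutation are $n^4$ and $n^2$. Their result concerns point estimation.

### 1.3 New results

**Theorem 1 (no separation condition).** If $\varepsilon>0$, then for all $\beta_0$, $\sigma_0$ and $L\ge1$,
$$M_L\le\frac{K}{L+1},\qquad K=2N\Bigl(\frac{42N\sqrt{np}}{\varepsilon}\Bigr)^{\nu}.$$
The same holds for any rotation-invariant $U$ with $\mathbb P(U=0)=0$.

Whenever (1) applies, $\varepsilon\ge\underline w/|s|$. Hence
$$K\le\Bigl(\frac{0.35}{1+\sqrt{\mathrm{snr}}}\Bigr)^{\nu}C_{\rm loc}.$$

Call $X$ *generic* if the spaces $V_0,\dots,V_N$ are distinct and any three of them span a space of dimension at least $p+2$.

**Theorem 2 (exact rate in $L$).**

(a) Lebesgue-almost every $X$ is generic. In particular, $X$ is almost surely generic under the standing Assumption 1 of [OI], that the rows are i.i.d. with a density.

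(b) If $X$ is generic, then for all $\beta_0$, $\sigma_0$ and $L\ge1$,
$$c\,L^{-1-1/(n-p)}\le M_L\le C\,L^{-1-1/(n-p)}.$$
The constant $C$ depends only on $X$ and $k$. The constant $c>0$ may also depend on $(\Pi_0,\beta_0,\sigma_0)$.

(c) For every $n\ge4$ there is a non-generic instance with $p=2$, $\underline w>0$ and $M_L\ge c/L$ for all $L$. So the exponent in Theorem 1 is optimal over all designs.

**Theorem 3 (a lower bound for fixed designs).** If the rows of $X$ are distinct and $k\ge\min\{n,k_\star+2\}$, then
$$\mathbb P(\Pi_0\in\mathcal C^{(L)})\le L\,\frac{n^{2p+2}\,\{e(1+\mathrm{snr})\}^{n/2}}{n!}.$$

**Theorem 4 (the required number of samples).** Let $X$ have i.i.d. $\mathcal N(0,1)$ entries, with $p\le n/\log n$, and average $M_L$ over $X$. Put
$$\mathrm{SNR}=\frac{|\beta_0|^2}{\sigma_0^2},\qquad L_*=\max\Bigl\{1,\frac{n}{\sqrt{1+\mathrm{SNR}}}\Bigr\}^{n}.$$
There is an absolute constant $C$ such that, for all $k,\Pi_0,\beta_0,\sigma_0$:

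(a) if $L\ge C^nL_*$, then $M_L\le C/n$;

(b) if $1\le L\le C^{-n}L_*$ and $k\ge\min\{n,k_\star+2\}$, then $M_L\ge1-C/n$.

For $\mathrm{SNR}=n^{2\alpha}$ with $0\le\alpha<1$, the transition is therefore at
$$\log L=(1-\alpha)\,n\log n+O(n).$$
By comparison, the second term of (1) is below $1$ only if $\log L\ge m\log N$. This is asymptotically $kn\log n$ for fixed $k$, and $n^2\log n$ for $k=n$. For $\mathrm{SNR}\ge n^2$, Theorem 4 shows only that $\log L=O(n)$ suffices.

**Consequences for inference.** The proofs of [OI, Theorems 4.3 and 4.4] use separation only to bound $M_L$. So for generic $X$, the error probabilities of their test and their confidence set exceed the nominal level by at most $CL^{-1-1/(n-p)}$, uniformly over the whole parameter space.

In the other direction, take $n=400$, $p=3$ and $\mathrm{snr}=21$, which corresponds to one of their simulation settings. Theorem 3 gives $\mathbb P(\Pi_0\in\mathcal C^{(L)})\le10^{-490}L$. This concerns the least-squares candidate set in (1). It does not apply to the penalised assignment surrogate used in their experiments.

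## 2. Geometric preliminaries

Let $q(y)$ be the probability that one Gaussian vector selects $\Pi_0$ when the response is $y$. Then
$$M_L=\mathbb E(1-q(Y))^L=L\int_0^1(1-t)^{L-1}\,\mathbb P\{q(Y)\le t\}\,dt,\qquad M_L\ge\tfrac12\mathbb P\Bigl\{q(Y)\le\frac1{2L}\Bigr\}. \tag{2}$$
Thus $\mathbb P\{q(Y)\le t\}\le Kt$ gives $M_L\le K/(L+1)$. Upper and lower bounds of order $t^\alpha$ give the corresponding bounds of order $L^{-\alpha}$.

Write $|a\wedge b|$ for the area of the parallelogram spanned by $a$ and $b$. If $R_iu\ne0$, then $d_i(y,u)=|R_iy\wedge R_iu|/|R_iu|$. For $v\in V_0$, let $r_i(y,v)$ be the inradius of the triangle with vertices $0,R_iy,R_iv$:
$$r_i(y,v)=\frac{|R_iy\wedge R_iv|}{|R_iy|+|R_iv|+|R_i(y-v)|}\ \ge\ \frac{|R_iy\wedge R_iv|}{2\bigl(\min\{|R_iy|,|R_iv|\}+|y-v|\bigr)}. \tag{3}$$
We use the convention $0/0=0$.

**Lemma 5.** Let $v\in V_0$ and $u=y-v-\xi$. Then $d_0(y,u)\le|\xi|$. If $|\xi|<r_i(y,v)$, then $d_i(y,u)>|\xi|$.

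*Proof.* The first claim follows from $y-v-u=\xi$. Put $a=|R_iy|$, $b=|R_iv|$ and $c=|R_i(y-v)|$. Since $|\xi|<r_i\le b$,
$$|R_iy\wedge R_iu|=|R_iy\wedge R_i(v+\xi)|\ge r_i(a+b+c)-a|\xi|>|\xi|(b+c)\ge|\xi|\,|R_iu|.\qquad\square$$

We use the decomposition of a repro sample from [OI]. For $y\notin V_0$, put $\rho=|R_0y|$ and $\theta=R_0y/\rho$. Write $u=g+\zeta\theta+h$, where $g\in V_0$, $\zeta\in\mathbb R$ and $h\in(V_0+\mathbb Ry)^\perp\cong\mathbb R^\nu$ are independent standard Gaussians. Then
$$\frac\rho\zeta\,u=y-v-\xi,\qquad v=P_0y-\frac{\rho g}\zeta,\qquad\xi=-\frac{\rho h}\zeta. \tag{4}$$
Rescaling $u$ does not change the distances $d_i$, so Lemma 5 applies to (4).

We also need one exact formula. Suppose $V_j\subset H$ with $\dim H=p+1$, and let $e_j\in H$ be a unit normal of $V_j$. Let $z$ and $u^\perp\ne0$ be the components of $y$ and $u$ in $H^\perp$. Put
$$a_j=\langle e_j,y\rangle,\qquad b_j=\langle e_j,u\rangle,\qquad\lambda=\langle z,u^\perp\rangle/|u^\perp|^2.$$
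Minimising $(a_j-\mu b_j)^2+|z-\mu u^\perp|^2$ over $\mu$ gives
$$d_j(y,u)^2=|z-\lambda u^\perp|^2+\frac{(a_j-\lambda b_j)^2\,|u^\perp|^2}{|R_ju|^2},\qquad|R_ju|^2=b_j^2+|u^\perp|^2. \tag{5}$$

## 3. Proof of Theorem 1

This proof refines the tube argument of [OI]. Condition on $|\sigma_0U|$ and divide $Y$ by it. We may then assume $Y=s+S$, with $S$ uniform on the unit sphere and $s\in V_0$ arbitrary. In particular $\rho\le1$.

Fix $Y=y\notin V_0$. Let $\Lambda_i$ be the operator norm of the linear map $x\mapsto R_iy\wedge R_ix$ on $V_0+\mathbb Ry$, and put $W_i=\max\{1,|R_is|\}$. We choose a $(p+1)$-dimensional space $T_i$, not depending on $y$, as follows.

- If $|R_is|\le1$, take a unit $v_i\in V_0$ with $|R_iv_i|=\varepsilon_i$, and put $T_i=V_i+\mathbb Rv_i$. Then $|R_iy\wedge R_iv_i|=\varepsilon_i\operatorname{dist}(y,T_i)$.
- If $|R_is|>1$, put $T_i=V_i+\mathbb Rs$. The unit vector $y-s$ gives $|R_iy\wedge R_i(y-s)|=W_i\operatorname{dist}(y,T_i)$.

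With $\ell=\min_{i\ge1}\operatorname{dist}(y,T_i)$, both cases yield
$$\Lambda_i\ge\varepsilon W_i\ell,\qquad|R_iy|\le2W_i,\qquad\ell\le2.$$

Put $\bar u=g+\zeta\theta$, so that $y-v=\rho\bar u/\zeta$ in (4). By (3) and Lemma 5, $\Pi_0$ is selected if
$$|h|<\frac{|R_iy\wedge R_i\bar u|}{2(|R_iy|+|\bar u|/|\zeta|)}\qquad\text{for all }i\ge1. \tag{6}$$

The numerator is at least $\Lambda_i|Z_i|$, where $Z_i\sim\mathcal N(0,1)$ is the coordinate of $\bar u$ along a top singular vector. Since $\mathbb P(|Z|<t)\le0.8t$ for a standard normal $Z$, the event
$$|Z_i|\ge\frac1{4N}\ \text{ for all }i,\qquad|\zeta|\ge\frac{|g|}{3\sqrt p}$$
has probability at least $1-0.2-0.8/3>0.53$.

On this event $|\bar u|/|\zeta|\le\sqrt{10p}$. As $8(2+\sqrt{10})<42$, the right side of (6) is then at least
$$\tau=\frac{\varepsilon\ell}{42N\sqrt p}\le\frac1{21}.$$
The vector $h$ is independent of $\bar u$, so
$$q(y)\ge0.53\,\frac{e^{-\tau^2/2}\tau^\nu}{2^{\nu/2}\Gamma(\nu/2+1)}\ge\frac{\tau^\nu}{2^{\nu/2+1}\Gamma(\nu/2+1)}.$$

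Because $n-\nu=p+1\ge2$, the projection of $S$ onto the $\nu$-dimensional space $T_i^\perp$ has density at most
$$\frac{\Gamma(n/2)}{\pi^{\nu/2}\Gamma((p+1)/2)}\le\Bigl(\frac n{2\pi}\Bigr)^{\nu/2}.$$
Hence $\mathbb P(\ell\le x)\le N(n/2)^{\nu/2}x^\nu/\Gamma(\nu/2+1)$. Together with the bound on $q(y)$, this gives $\mathbb P\{q(Y)\le t\}\le Kt$. Now apply (2). $\square$

## 4. Proof of Theorem 2

### 4.1 Almost every design is generic

Take three distinct permutations. After multiplying by an inverse, they are $I,\Pi,\Pi'$. Let $x=(1,\dots,n)^\top$.

The points $x,\Pi x,\Pi'x$ are distinct and lie on a sphere, so they are not collinear. They also lie in an affine hyperplane that misses the origin, so they are linearly independent.

As $p\le n-2$, we can extend $x$ to a matrix $X$ for which $(X,\Pi x,\Pi'x)$ has rank $p+2$. Thus some $(p+2)$-minor of $(X,\Pi X,\Pi'X)$ and some $(p+1)$-minor of $(X,\Pi X)$ are nonzero polynomials in $X$. Their zero sets are null, which proves (a).

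### 4.2 Two pointwise bounds

In §4.2 and §4.3, $X$ is generic and all constants depend only on $X$ and $k$.

Call $j\ge1$ *adjacent* if $\dim(V_0+V_j)=p+1$. For adjacent $j$, put $H_j=V_0+V_j$ and let $e_j\in H_j$ be a unit normal of $V_j$. For other $j\ge1$, put $H_j=V_j$. Let $z_j$ be the component of $y$ in $H_j^\perp$.

Write $[x]=\min\{1,|x|\}$. For $y\notin V_0$ and adjacent $i$, define
$$\psi_j=[z_j/\rho],\qquad x_i=[\langle e_i,y\rangle/\rho],\qquad\phi_i=\min_{j\ge1,\ j\ne i}\psi_j.$$

**Lemma 6.**

(i) $q(y)\ge c\min_j\psi_j^\nu$.

(ii) $q(y)\ge c\,x_i^m\phi_i^\nu$ for every adjacent $i$.

Bound (i) vanishes on $H_i$, which has codimension $\nu$ for adjacent $i$. Alone it gives only the rate $1/L$. Bound (ii) shows that $q$ stays positive on almost all of $H_i$.

*Proof.* Rescale so that $\rho=1$, and put $D=\sqrt p+1/\varepsilon$. The pair $(v,\xi)$ in (4) has density proportional to $(1+|v-P_0y|^2+|\xi|^2)^{-n/2}$. This density is at least $c$ on the set $\{|v-P_0y|\le D,\ |\xi|\le1\}$. It therefore suffices to bound from below the volume of the pairs in this set that select $\Pi_0$.

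We first find, for each $j$, a unit vector $\omega_j\in V_0$, which may depend on $y$, such that
$$r_j(y,v)\ge c\,\psi_j\,[\langle\omega_j,v\rangle]\qquad\text{whenever }|v-P_0y|\le D. \tag{7}$$

If $j$ is adjacent, then $R_jv=\langle e_j,v\rangle e_j$ and $|P_0e_j|=\varepsilon_j$. Take $\omega_j=P_0e_j/\varepsilon_j$. Then $|R_jv|=\varepsilon_j|\langle\omega_j,v\rangle|$ and $|R_jy\wedge R_jv|=|R_jv|\,|z_j|$. So (3) gives (7).

If $j$ is not adjacent, then $\dim R_jV_0\ge2$. Choose a unit $f\in R_jV_0$ orthogonal to $y$. The map $P_0$ is injective on $R_jV_0$, because $\langle R_jv,v\rangle=|R_jv|^2$. Hence $|P_0f|\ge c$. Also $|R_jy\wedge R_jv|\ge|R_jy|\,|\langle f,v\rangle|$. So (3) gives (7) with $\omega_j=P_0f/|P_0f|$.

Now let $Q\subset V_0$ be a rectangular box contained in $\{|v-P_0y|\le D\}$, with all half-sides at least $\delta\in(0,1]$. A slab $|\langle\omega_j,v\rangle|\le t$ occupies at most a fraction $\sqrt p\,t/\delta$ of $Q$, since some coordinate of $\omega_j$ has modulus at least $p^{-1/2}$. Take $t=\delta/(2N\sqrt p)$. By (7), there is $c_1\in(0,1]$ such that on at least half of $Q$,
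$$r_j(y,v)\ge c_1\delta\psi_j\qquad\text{for all }j. \tag{8}$$

For (i), take the cube with centre $P_0y$ and half-side $1$, take $|\xi|<c_1\min_j\psi_j$, and apply Lemma 5.

For (ii), we may assume $x_i\phi_i>0$. Put $\delta=x_i/8$, $t=c_1\delta\phi_i$ and $z=z_i$. If $|z|\ge t/20$, then $\min_j\psi_j\ge t/20$, and (i) gives $q(y)\ge ct^\nu\ge c'x_i^m\phi_i^\nu$.

Suppose now that $|z|<t/20$. Let $Q$ have centre $v_c=P_0y+\langle e_i,\theta\rangle\omega_i/\varepsilon_i$, half-side $\delta$ along $\omega_i$, and half-side $1$ in the remaining directions. Since $\langle e_i,y-v_c\rangle=0$, we have $|\langle e_i,y-v\rangle|\le\delta$ on $Q$.

Take $v\in Q$ satisfying (8), and $\xi\perp V_0+\mathbb Ry$ with $t/2<|\xi|<t$. Put $u=y-v-\xi$. Lemma 5 gives $d_0\le|\xi|<d_j$ for all $j\notin\{0,i\}$. It remains to treat $i$. First,
$$|R_iu|\le\delta+|z|+|\xi|\le3\delta.$$
Let $e_0\in H_i$ be a unit normal of $V_0$. Its distance from $\mathbb R\theta$ is $|z|$. Since $\xi\perp V_0+\mathbb R\theta$, the projection of $\xi$ onto $H_i$ has norm $|\langle e_0,\xi\rangle|\le|z|$. Hence the component of $u$ in $H_i^\perp$ satisfies
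$$|u^\perp|\ge|\xi|-2|z|\ge0.8|\xi|.$$
Apply (5) to $y-z\in H_i$, and use $|\langle e_i,y\rangle|\ge8\delta$:
$$d_i(y,u)\ge d_i(y-z,u)-|z|\ge\frac{8\delta\cdot0.8|\xi|}{3\delta}-0.1|\xi|>|\xi|.$$
So $\Pi_0$ is selected. These pairs $(v,\xi)$ have volume at least $c\,\delta t^\nu=c'x_i^m\phi_i^\nu$. $\square$

### 4.3 The upper bound

Rescale so that $\sigma_0=1$. Let $i$ be adjacent and $j\notin\{0,i\}$. Genericity gives $V_i\not\subset H_j$. Fix a unit vector $f_{ij}\in H_j^\perp\setminus V_i^\perp$, so that $|z_j|\ge|\langle f_{ij},Y\rangle|$.

Let $t\le1$, and let $J\ge1$ be an integer. Suppose $q(Y)\le t$ and $|U|\le J$, so that $\rho\le J$. By Lemma 6(i), some $i$ satisfies
$$[z_i]\le CJt^{1/\nu}. \tag{9}$$
If this $i$ is adjacent, then by Lemma 6(ii) some $j\ne i$ also satisfies
$$[\langle e_i,Y\rangle]\le CJ^2t^{1/m}\,[\langle f_{ij},Y\rangle]^{-\nu/m}. \tag{10}$$

We bound the probabilities of these events under $\mathcal N(s,2I)$. A random vector $Z\in\mathbb R^d$ with bounded density satisfies $\mathbb P([Z]\le\eta)\le C\eta^d$ for all $\eta>0$. For $d=1$ it also satisfies $\mathbb E[Z]^{-\nu/m}\le C$, because $\nu/m<1$.

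If $i$ is not adjacent, $z_i$ has dimension $m$. So (9) has probability at most $CJ^mt^{m/\nu}\le CJ^mt^{1+1/m}$.

If $i$ is adjacent, then $H_i^\perp\oplus\mathbb Re_i=V_i^\perp$ does not contain $f_{ij}$. So $(z_i,\langle f_{ij},Y\rangle,\langle e_i,Y\rangle)$ is a nondegenerate Gaussian vector in $\mathbb R^{\nu+2}$. Its conditional densities are bounded independently of $s$. Integrate over $\langle e_i,Y\rangle$, then over $\langle f_{ij},Y\rangle$, then over $z_i$. This shows that (9) and (10) together have probability at most $CJ^{\nu+2}t^{1+1/m}$.

On the shell $J-1\le|y-s|<J$, the density of $\mathcal N(s,I)$ is at most $2^{n/2}e^{-(J-1)^2/4}$ times that of $\mathcal N(s,2I)$. Summing over $i$, $j$ and $J$ gives
$$\mathbb P\{q(Y)\le t\}\le Ct^{1+1/m},$$
uniformly in $s$. The upper bound follows from (2).

### 4.4 The lower bound

An adjacent index exists. Take a transposition $T$, arbitrary if $\Pi_0=I$, and exchanging two indices moved by $\Pi_0$ otherwise. Then $T\Pi_0\in\mathcal P_{n,k}$ and $T-I$ has rank one. Label $T\Pi_0$ as $\Pi_1$.

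Apply (5) with $H=H_1$ and with $u$ uniform on the unit sphere. Suppose $a_0\ge1$ and $|u^\perp|>4|z|$, so that $|\lambda|<1/4$. If $\Pi_0$ is selected, then
$$\tfrac34|R_1u|\le|a_0-\lambda b_0|\,|R_1u|\le|a_1-\lambda b_1|\,|R_0u|\le|a_1|+\tfrac14|R_1u|.$$
Therefore, whenever $a_0\ge1$,
$$q(y)\le\mathbb P(|u^\perp|\le4|z|)+\mathbb P(|R_1u|\le2|a_1|)\le C(|z|^\nu+|a_1|^m).$$

For $y=Y$, the vector $(a_0,a_1,z)\in\mathbb R^{2+\nu}$ is a nondegenerate Gaussian vector. So for $t\le1$ the event
$$1\le a_0\le2,\qquad|a_1|^m\le\frac t{2C},\qquad|z|^\nu\le\frac t{2C}$$
has probability at least $ct^{1+1/m}$. On it $q(Y)\le t$. By (2), this completes (b).

### 4.5 A design with rate $1/L$

Let $\Pi_0=I$, and let $X$ have columns
$$x=(1,2,-3,0,\dots,0)^\top,\qquad x'=(0,0,0,1,2,\dots,n-3)^\top.$$
A permutation that preserves $V_0$ preserves its zero-sum line $\mathbb Rx$, and hence the orthogonal line $\mathbb Rx'$. Neither $-x$ nor $-x'$ is a rearrangement of the original vector, so the permutation fixes both and is the identity. Thus $V_i\ne V_0$ for all $i\ge1$, and $\underline w>0$ for almost every $\beta_0$.

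Let $\Pi_1,\Pi_2$ be the transpositions $(12),(23)$. The spaces $V_0,V_1,V_2$ contain $x'$ and lie in one three-dimensional space $H$. Their normals in $H$ are coplanar and pairwise non-parallel. Choose signs so that $e_0=\mu_1e_1+\mu_2e_2$ with $\mu_1,\mu_2>0$. Then $\mu_1+\mu_2>1$, so the second identity in (5) gives
$$|R_0u|<\mu_1|R_1u|+\mu_2|R_2u|.$$

Suppose $a_1,a_2\ge1$, $|u|=1$ and $|u^\perp|>|z|$. Put $a_j'=a_j-\lambda b_j$. Then $a_1',a_2'>0$ and $a_0'=\mu_1a_1'+\mu_2a_2'$. Hence
$$\frac{a_0'}{|R_0u|}>\min_{j=1,2}\frac{a_j'}{|R_ju|},$$
and by (5), $\Pi_0$ is not selected.

So $q(y)\le C|z|^\nu$ whenever $a_1,a_2\ge1$. It follows that $\mathbb P\{q(Y)\le t\}\ge ct$ for $t\le1$, which proves (c). $\square$

## 5. Proof of Theorem 3

Call an arbitrary permutation $\Pi$ *locally optimal* for $(y,u)$ if $d_\Pi(y,u)\le d_{T\Pi}(y,u)$ for every transposition $T$. The assumption on $k$ puts every $T\Pi_0$ in $\mathcal P_{n,k}$. So $\Pi_0$ can be selected only when it is locally optimal.

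**Counting.** We show that for almost every $(y,u)$, at most $n^{2p+2}$ permutations are locally optimal.

Fix $\Pi$, and let $R_\Pi$ be the projection onto $\operatorname{range}(\Pi X)^\perp$. Since $m\ge2$, for almost every $u$ the vector $R_\Pi u$ is nonzero and is not parallel to a difference of two coordinate vectors. For such $u$, let $(b,\lambda)$ minimise $|y-\Pi Xb-\lambda u|$, and put $x=y-\lambda u$ and $f=\Pi Xb$.

The linear map $y\mapsto b$ is onto $\mathbb R^p$, and $y\mapsto x$ is onto $(R_\Pi u)^\perp$. As the rows of $X$ are distinct, $f$ and $x$ each have distinct entries for almost every $y$.

If $\Pi$ is locally optimal and $T$ exchanges $i$ and $j$, then
$$0\le|x-Tf|^2-|x-f|^2=2(x_i-x_j)(f_i-f_j).$$
So $x$ and $f$ are ordered alike, and $\Pi$ is determined by the orderings of $x$ and of $Xb$.

We count these orderings by the classical hyperplane argument (see [Co]). The line $y+\mathbb Ru$ carries at most $\binom n2+1\le n^2$ strict orderings. The vectors $Xb$ carry at most $n^{2p}$, because $M$ hyperplanes cut $\mathbb R^p$ into at most $(M+1)^p$ regions. This proves the count.

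**Change of measure.** Suppose first that $y\sim\mathcal N(0,\tau^2I)$. The law of $(y,u)$ is then invariant under simultaneous permutation of coordinates. So all $n!$ permutations are locally optimal with the same probability, which is at most $n^{2p+2}/n!$.

Take $\tau^2=\sigma_0^2(1+\mathrm{snr})$. If $s=0$ we are done. Otherwise, completing the square shows that the density ratio of $\mathcal N(s,\sigma_0^2I)$ to $\mathcal N(0,\tau^2I)$ is at most
$$\Bigl(\frac\tau{\sigma_0}\Bigr)^n\exp\frac{|s|^2}{2(\tau^2-\sigma_0^2)}=\{e(1+\mathrm{snr})\}^{n/2}.$$
A union bound over the $L$ samples finishes the proof. $\square$

## 6. Proof of Theorem 4

All constants are now absolute, and we may assume that $n$ is large. The standard bound $\mathbb P(\|X\|_{\rm op}>\sqrt n+\sqrt p+t)\le e^{-t^2/2}$ [DS] gives $\|X\|_{\rm op}\le2\sqrt n$ with probability $1-e^{-cn}$.

On this event $\mathrm{snr}\le4\,\mathrm{SNR}$. Also $n^{2p}\le e^{2n}$ and $n!\ge(n/e)^n$. So Theorem 3 bounds the coverage by $L\,(C_1\sqrt{1+\mathrm{SNR}}/n)^n$. The hypothesis of (b) forces $L_*>1$, and this bound then equals $C_1^nL/L_*$. This proves (b).

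For (a), we construct a large set of vectors $u$ for which $\Pi_0$ beats all $n!-1$ other permutations. Replacing $X$ by $\Pi_0X$, we may assume $\Pi_0=I$.

### Step 1. Normalisation and gaps

Rescale so that $|\beta_0|^2+\sigma_0^2=1$. Choose a deterministic unit vector $\beta$ with $|\beta-\beta_0|\le\sigma_0$. Put
$$v=X\beta,\qquad G=\frac{Y-v}{\sigma_0},\qquad\gamma=\min\Bigl\{n,\frac1{\sigma_0}\Bigr\},\qquad g_a=\min\Bigl\{\frac1n,\ \min_{a'\ne a}|v_a-v_{a'}|\Bigr\}.$$
Then $L_*=(n/\gamma)^n$ and $v\sim\mathcal N(0,I_n)$. Call $X$ *good* if
$$\|X\|_{\rm op}\le2\sqrt n,\qquad\min_ag_a\ge n^{-3},\qquad\prod_a g_a\ge(2e^4n)^{-n}.$$

The design is good with probability $1-O(1/n)$. Indeed, the normal distribution function $\Phi$ is $1$-Lipschitz, and the spacings of the points $\Phi(v_a)$ have the law of $E_j/\sum_{i=0}^nE_i$, with $E_0,\dots,E_n$ independent standard exponentials. By Chebyshev's inequality and a union bound, with probability $1-O(1/n)$,
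$$\sum_jE_j\le2n,\qquad\min_jE_j\ge2n^{-2},\qquad\prod_j\min\{1,E_j\}\ge e^{-2n}.$$
If $v_a$ is the $j$th smallest entry, then $ng_a\ge\frac12\min\{1,E_{j-1},E_j\}$. This gives both conditions on the gaps.

Given a good $X$, the vector $G$ is Gaussian with identity covariance and a mean of norm at most $2\sqrt n$. So its density is at most $1$, and $|G|\le4\sqrt n$ with probability $1-e^{-cn}$.

### Step 2. Almost all directions are regular

Fix $\kappa\in(0,1)$. Call $u$ *regular* if, for all $\Pi\ne I$, $b\in\mathbb R^p$ and $\lambda\in\mathbb R$,
$$|v-\Pi Xb-\lambda u|\ge\kappa\sqrt n\,\min\{|(b-\beta,\lambda)|,\ 1/n\}. \tag{11}$$
Let $\mathcal I$ be the set of irregular $u$ with $|u|\le5\sqrt n$. It depends only on $X$.

**Lemma 7.** For every $A>0$ there is $\kappa\in(0,1)$ such that, for all large $n$,
$$\mathbb E\bigl(\mathbf 1_{X\text{ good}}\operatorname{vol}\mathcal I\bigr)\le e^{-An}.$$

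*Proof.* We combine a net with the cycle decomposition of $\Pi$, as in [LWX]. Let $u\sim\mathcal N(0,I_n)$ be independent of $X$. For a unit vector $(\alpha,b,\lambda)\in\mathbb R^{p+2}$, put
$$\Delta=\alpha v-\Pi Xb-\lambda u,\qquad\delta=|(b-\alpha\beta,\lambda)|,\qquad t=\alpha\langle\beta,b\rangle.$$
By rescaling $(1,b,\lambda)$ to unit length, (11) follows if $|\Delta|\ge\kappa\sqrt n\min\{\delta,1/n\}$ for all unit vectors and all $\Pi\ne I$.

The vector $\Delta$ is centred Gaussian with covariance $I-t(\Pi+\Pi^\top)$. Here $|t|\le1/2$ and $\delta^2=1-2t$. Suppose $\delta>0$, and let $\Pi$ have $r$ cycles, of which $f$ are fixed points. Delete one coordinate from each nontrivial cycle. This leaves $d=f+n-r\ge n/2$ coordinates.

The covariance of the remaining coordinates is block diagonal. A fixed point gives the block $(\delta^2)$. A nontrivial cycle gives a tridiagonal block with diagonal entries $1$ and off-diagonal entries $-t$. The determinants of such blocks satisfy $D_j=D_{j-1}-t^2D_{j-2}$ with $D_0=D_1=1$, so $D_j\ge D_{j-1}/2$ by induction. Hence the joint density is at most $\delta^{-f}$.

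A ball of radius $x\sqrt n$ in $\mathbb R^d$ has volume at most $(Cx)^d$. So, provided $C\kappa\le1$,
$$\mathbb P\bigl(|\Delta|\le2\kappa\sqrt n\min\{\delta,1/n\}\bigr)\le(C\kappa)^{n/2}\,n^{r-n}. \tag{12}$$
Moreover,
$$\sum_\Pi n^{r-n}=\frac{n(n+1)\cdots(2n-1)}{n^n}\le2^n.$$

Take an $n^{-5}$-net of the set of unit vectors with $\delta\ge n^{-4}$, of size at most $(3n^5)^{p+2}\le e^{6n}$. Outside an event of probability $(2e^6)^n(C\kappa)^{n/2}$, the event in (12) fails at every net point and for every $\Pi$.

Suppose this is so, that $X$ is good, and that $|u|\le5\sqrt n$. Then $\Delta$ is $6\sqrt n$-Lipschitz in $(\alpha,b,\lambda)$, and $\delta$ is $2$-Lipschitz. For large $n$, the required inequality therefore holds whenever $\delta\ge n^{-4}$. If $\delta<n^{-4}$, then $|\alpha|\ge1/2$, and for $\Pi\ne I$,
$$|\Delta|\ge\tfrac12|(I-\Pi)v|-6\sqrt n\,\delta\ge\tfrac12n^{-3}-6n^{-7/2}\ge\kappa\sqrt n\,\delta.$$
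So $u$ is regular.

The standard Gaussian density is at least $e^{-14n}$ on $\{|u|\le5\sqrt n\}$. The expected volume in the lemma is thus at most $(2e^{20})^n(C\kappa)^{n/2}$. Choose $\kappa$ small. $\square$

### Step 3. A sufficient condition for selection

For $0<\eta\le\kappa^2/200$, define
$$B=\prod_a[-\eta g_a,\eta g_a],\qquad B_1=\{w\in B:|X^\top w|\le n^{-4}\}.$$
Both sets are symmetric convex bodies, and $|w|\le\eta/\sqrt n$ on $B$.

**Lemma 8.** Let $X$ be good, and let $u$ be regular with $|u|\le5\sqrt n$. Suppose $Y=v+\xi+\sigma_0u$, where $\xi\in B_1$ and $|\langle u,\xi\rangle|\le n^{-4}$. Then, for large $n$, $d_\Pi(Y,u)>d_I(Y,u)$ for all $\Pi\ne I$.

*Proof.* Clearly $d_I\le|\xi|$. Suppose $d_\Pi\le|\xi|$ for some $\Pi\ne I$. Then some $\Delta=v-\Pi Xb-\lambda u$ satisfies $|\Delta+\xi|\le|\xi|$, so
$$|\Delta|^2\le2|\langle\Delta,\xi\rangle|,\qquad|\Delta|\le2|\xi|<\kappa/\sqrt n. \tag{13}$$
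Put $\delta=|(b-\beta,\lambda)|$. By (11) and (13), $\sqrt n\,\delta\le|\Delta|/\kappa$.

We have the two identities
$$\Delta=(I-\Pi)v+\Pi X(\beta-b)-\lambda u=(I-\Pi)Xb+X(\beta-b)-\lambda u.$$
They show that $|(I-\Pi)v|$ and $|(I-\Pi)Xb|$ are both at most $E:=7|\Delta|/\kappa$. In particular $E\ge n^{-3}$.

The vector $(I-\Pi)Xb$ is supported on the indices moved by $\Pi$. On these indices, $|\xi_a|\le\eta g_a\le\eta|((I-\Pi)v)_a|$. The second identity therefore gives
$$|\langle\Delta,\xi\rangle|\le\eta E^2+2\delta n^{-4}\le(\eta+2n^{-3/2})\,\frac{49|\Delta|^2}{\kappa^2}<\frac{|\Delta|^2}2.$$
This contradicts (13). $\square$

### Step 4. Many vectors satisfy the condition

Fix a good $X$. Define
$$F(w)=\langle G-\gamma w,w\rangle,\qquad W=\{w\in B_1:|F(w)|\le n^{-4}\}.$$
We bound $\operatorname{vol}W$ from below. The constants $c_2,c_3,c_4$ below do not depend on $\kappa$ or $\eta$.

The set $X^\top B$ lies in the unit ball of $\mathbb R^p$, which is covered by $(3n^4)^p\le e^{5n}$ balls of radius $n^{-4}$. One of these balls has a preimage $B'\subset B$ of volume at least $e^{-5n}\operatorname{vol}B$. For $w_0\in B'$, we have $(B'-w_0)/2\subset B_1$. Hence
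$$\operatorname{vol}B_1\ge(2e^5)^{-n}\operatorname{vol}B\ge(c_2\eta/n)^n.$$

Let $H=\max_{w\in B_1}\langle G,w\rangle$, attained at $w^*$. The Blaschke–Santaló inequality [Sc] states that, for a symmetric convex body, the product of its volume and the volume of its polar is at most the squared volume of the unit ball. That squared volume is at most $(2\pi e/n)^n$. Since $G$ has density at most $1$,
$$\mathbb P(H\le x\mid X)=\mathbb P(G\in xB_1^\circ\mid X)\le\Bigl(\frac{2\pi e\,x}{c_2\eta}\Bigr)^n.$$
So $H\ge c_3\eta$ with probability at least $1-2^{-n}$.

Assume that $H\ge c_3\eta$, that $|G|\le4\sqrt n$, and that $\eta\le c_3/4$. For $w\in B_1/4$ and $|t|\le1/2$, the point $w+tw^*$ lies in $B_1$. Since $\gamma|w'|^2\le\eta^2$ for $w'\in B$,
$$F(w-w^*/2)\le-H/4\le0\le H/4-\eta^2\le F(w+w^*/2).$$
The derivative of $t\mapsto F(w+tw^*)$ has modulus at most $4\eta+2\eta^2\le1$. So $w+tw^*\in W$ for a set of $t\in[-\frac12,\frac12]$ of measure at least $n^{-4}$. By Fubini's theorem,
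$$\operatorname{vol}W\ge\int_{-1/2}^{1/2}\operatorname{vol}\bigl(W\cap(B_1/4+tw^*)\bigr)\,dt\ge n^{-4}4^{-n}\operatorname{vol}B_1\ge c_4^n\operatorname{vol}B. \tag{14}$$

### Step 5. Conclusion

Choose $A$ with $e^{-A}\le c_4/2$. Then take $\kappa$ from Lemma 7, and put $\eta=\min\{\kappa^2/200,\ c_3/4\}$.

Let $\varphi$ be the fraction of the points $w\in B$ for which $G-\gamma w\in\mathcal I$. The sets $B$ and $\mathcal I$ depend only on $X$, and $G$ has conditional density at most $1$. So $\mathbb E(\varphi\mid X)\le\operatorname{vol}\mathcal I$. By Lemma 7 and Markov's inequality, the probability that $X$ is good and $\varphi>c_4^n/2$ is at most $2^{1-n}$.

Combine this with (14). With probability $1-O(1/n)$, all the events assumed above hold, and the set
$$W'=\{w\in W:G-\gamma w\notin\mathcal I\}$$
has volume at least $\frac12c_4^n\operatorname{vol}B\ge(c/n)^n$.

For $w\in W'$, put $u=G-\gamma w$ and $\xi=\sigma_0\gamma w$. Then $|u|\le5\sqrt n$, so $u$ is regular. Also $Y=v+\xi+\sigma_0u$. Since $\sigma_0\gamma\le1$, we have $\xi\in B_1$ and $|\langle u,\xi\rangle|\le|F(w)|\le n^{-4}$. By Lemma 8, $u$ selects $\Pi_0$. Hence
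$$q(Y)\ge e^{-14n}\gamma^n\operatorname{vol}W'\ge\frac{c_5^n}{L_*}.$$
For $L\ge(2/c_5)^nL_*$, we conclude that $M_L\le O(1/n)+\exp(-2^n)$. This proves (a). $\square$
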